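\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Irreducibility of Associated Legendre Polynomials]
{On the Irreducibility and Galois Group of Associated Legendre Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng has recently proved the conjecture of Stieltjes that the Legendre
polynomial $P_n(x)$ is irreducible over $\Q$, apart from the factor $x$ in odd
degree. We treat the same problem for the associated Legendre functions
$P_n^m$, uniformly in the order $m$. We show that there is an absolute constant
$C$ such that, whenever $n-m\geq(\log n)^C$, the $m$th derivative of $P_n$ is
irreducible apart from a possible factor $x$, and that its Galois group, as a
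polynomial in $x^2$, is alternating or symmetric. Some lower bound on $n-m$ is
necessary.
\end{abstract}

\maketitle

\section{Introduction}

The classical orthogonal polynomials are expected, as a rule, to be irreducible
over $\Q$ and to have large Galois groups. For a family depending on a
parameter, results of this kind usually keep either the parameter or the degree
fixed. For instance, a Generalized Laguerre Polynomial whose parameter is a
fixed rational number, not a negative integer, is irreducible in all large
degrees (Filaseta--Lam \cite{fl}), and its Galois group then contains the
alternating group (Hajir \cite{hajir}). For a family of Jacobi polynomials of
fixed degree and varying parameter, see Cullinan--Hajir--Sell \cite{chs}.

Our purpose is to prove a theorem in which the degree and the parameter vary
together, for the polynomials attached to the spherical harmonics on $S^2$. Let
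$P_n(x)$ be the Legendre polynomial of degree $n$, and for $0\leq m\leq n$ let
$P_n^{(m)}(x)$ be its $m$th derivative. The associated Legendre function is
$$P_n^m(x)=\pm(1-x^2)^{m/2}P_n^{(m)}(x).$$
Up to constant factors, $P_n^{(m)}$ is the Gegenbauer polynomial
$C_{n-m}^{(m+1/2)}$ and the Jacobi polynomial $P_{n-m}^{(m,m)}$. Throughout the
paper we write
$$k=n-m=2r+\eps,\qquad \eps\in\{0,1\}.$$
By parity, $P_n^{(m)}(x)$ is a constant multiple of $x^\eps Q_{n,m}(x^2)$, where
$Q_{n,m}\in\Q[y]$ is monic of degree $r$.

In a letter to Hermite of 1890, Stieltjes asked whether $P_n(x)/x^\eps$ is
always irreducible. Many special degrees were settled by means of Newton
Polygons, see Wahab \cite{wahab}, and the Galois groups were investigated by
Cullinan and Hajir \cite{ch}. Recently, Nguyen-Dang \cite{nd} has used long
cycles to study large factors and Galois groups of Jacobi polynomials, and Deng
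\cite{deng} has answered the question of Stieltjes.

\medskip
\noindent{\bf Theorem.} (Deng) {\em For $j\geq1$, the polynomials $P_{2j}(x)$
and $P_{2j+1}(x)/x$ are irreducible over $\Q$.}
\medskip

This is the case $m=0$. To our knowledge, the problem has remained open when the
order $m$ is allowed to grow with $n$. We solve it, for each large $n$, for all
but a power of $\log n$ of the $n+1$ possible orders.

\begin{theorem}\label{mt}
There is an absolute constant $C$ with the following property. If $n\geq3$,
$m\geq0$ and $n-m\geq(\log n)^C$, then $P_n^{(m)}(x)/x^\eps$ is irreducible over
$\Q$, and the Galois group of $Q_{n,m}$ over $\Q$ is $A_r$ or $S_r$.
\end{theorem}

\noindent{\bf Remarks.} 1. The hypothesis on $n-m$ cannot simply be omitted. We
have $Q_{n,n-2}(x^2)=x^2-1/(2n-1)$ and $Q_{n,n-3}(x^2)=x^2-3/(2n-1)$, and each is
reducible for infinitely many $n$. We do not know whether $(\log n)^C$ can be
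replaced by a constant, and we have not computed $C$.

\noindent 2. In the range of the theorem, the heights of the nodal parallels of
the spherical harmonic $Y_n^m$, the equator excepted, form a single Galois orbit,
and none of them can be expressed by radicals.

\noindent 3. Small factors are excluded by estimating a resultant at the real
place and at the finite places. This method is due to Deng \cite{deng}. His
argument also uses Wahab's $2$-adic Newton Polygon of $P_n$ and the fact that
only primes up to $n/2$ can divide the resultant; neither carries over to general
$m$. In their place we use the identity (\ref{swing}) below and, for large
factors, Newton Polygons at primes exceeding $k$ together with a positivity
argument.

\noindent 4. The statement on the Galois group depends on the classification of
finite simple groups, through a theorem of Jones \cite{jones}. The irreducibility
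does not.

\section{A criterion for having large Galois group}

We abbreviate $Q_{n,m}$ to $Q$ and put
$$u=\frac{\log n}{\log k}\geq1 .$$
The letter $p$ denotes a prime, and $v=v_p$ is the valuation of
$\overline{\Q}_p$ with $v(p)=1$. For each $p$ we fix an embedding of
$\overline{\Q}$ in $\overline{\Q}_p$. The phrase ``$k$ is large'' and the symbol
$o(\cdot)$ refer to $k\to\infty$, uniformly in $m$. For standard facts about
Jacobi polynomials we refer to Szeg\H o \cite{szego}.

\subsection{Newton Polygons}

For $1\leq i\leq r$, let $T_i=2n+1-2i$. These are odd integers between $n$ and
$2n$, any two of which differ by less than $k$. Differentiating the usual
expansion of $P_n$, we find
\begin{equation}\label{Q}
Q(y)=\sum_{j=0}^r\frac{(-1)^j\,k!}{2^j\,j!\,(k-2j)!\;T_1T_2\cdots T_j}\,y^{r-j},
\end{equation}
and the Chu--Vandermonde identity gives
\begin{equation}\label{Q1}
Q(1)=\frac{2^r(m+1)(m+2)\cdots(m+r)}{T_1T_2\cdots T_r}.
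\end{equation}

\begin{definition}\label{good}
A prime $p>k$ is {\em good}, of {\em index} $i$ and {\em exponent} $e_p$, if
\begin{enumerate}
\item[i)] $r/2<i\leq r-3$,
\item[ii)] $e_p=v_p(T_i)$ is positive and prime to $i$,
\item[iii)] $p$ does not divide $(m+1)(m+2)\cdots(m+r)$.
\end{enumerate}
\end{definition}

For a prime divisor $p$ of $T_i$, condition iii) is automatic in two cases. It
holds if $p=T_i$, since $T_i>m+r$. It also holds if $p>2k$, since
$T_i-2(m+j)=2k+1-2i-2j$ lies strictly between $0$ and $2k$ for $1\leq j\leq r$.

The following criterion is a variant of those of Coleman \cite{coleman} and Hajir
\cite{hajir}, who read off cycles in the Galois group from the denominators of
the slopes of a Newton Polygon. For Legendre polynomials, compare \cite{ch}.

\begin{theorem}\label{crit}
Let $G$ be the Galois group of $Q$ over $\Q$.
\begin{enumerate}
\item[i)] If $p$ is good of index $i$, then $i$ roots of $Q$ have valuation
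$-e_p/i$ and the others are $p$-adic units. Some element of $G$ permutes the
former cyclically and fixes the latter.
\item[ii)] Suppose that $Q$ is irreducible and that for every integer $b\geq2$
there is a good prime whose index is not divisible by $b$. Then $G$ contains
$A_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) As $p>k$, it divides no $T_j$ other than $T_i$. By (\ref{Q}), the coefficient
of $y^{r-j}$ has valuation $0$ for $j<i$ and $-e_p$ for $j\geq i$. The Newton
Polygon therefore gives the stated valuations. Since $i$ is prime to $e_p$ and to
$p$, the $i$ non-integral roots are conjugate over the maximal unramified
extension of $\Q_p$, and each generates its cyclic extension of degree $i$. So
some element $\sigma$ of the inertia group permutes them cyclically.

By (\ref{Q1}), $v(Q(1))=-e_p$, and the non-integral roots already contribute
$-e_p$. Hence no unit root of $Q$ is congruent to $1$. Scale $P_n^{(m)}$ to be
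primitive over $\Z_p$. Its reduction satisfies
$$(1-x^2)Y''-2(m+1)xY'+k(k+2m+1)Y=0,$$
so the multiplicity $\mu$ of a root other than $\pm1$ satisfies
$p\mid\mu(\mu-1)$. As $\mu\leq k<p$, we get $\mu=1$. Thus the unit roots of $Q$
are pairwise incongruent, and $\sigma$ fixes them.

ii) Suppose $G$ preserves a partition into blocks of size $b$, with
$2\leq b\leq r/2$. Take a cycle $\sigma$ as in i) whose length $i$ is not
divisible by $b$. Then some block contains both a fixed point and a moved point
of $\sigma$. This block is stable under $\sigma$, so it contains all $i>r/2$
moved points, which is absurd. Hence $G$ is primitive. By Jones's extension of
Jordan's theorem \cite{jones}, a finite primitive group containing a non-trivial
cycle with at least three fixed points contains the alternating group.
\end{proof}

\subsection{Good primes}

Let $T_i'$ be the largest divisor of $T_i$ having no prime factor $\leq2k$. We
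begin with a well-known estimate of Erd\H os, cf.\ \cite{es}.

\begin{lemma}\label{smooth}
If $J\subseteq\{1,\ldots,r\}$ is an arithmetic progression with $L\geq1$ terms,
then
$$\prod_{i\in J}T_i/T_i'\leq k^L(2n)^{\pi(2k)}.$$
\end{lemma}

\begin{proof}
Let $q$ be the common difference. Given $p\leq2k$, choose $i_0\in J$ with
$v_p(T_{i_0})$ maximal. For the other $i\in J$ we have
$v_p(T_i)\leq v_p(T_i-T_{i_0})$, and the product of these differences divides
$(2q)^{L-1}(L-1)!$. This integer does not depend on $p$, and it is at most $k^L$
because $2q(L-1)\leq k$. The omitted term contributes at most $2n$ for each $p$.
\end{proof}

\begin{lemma}\label{near}
Fix $U\geq3$ and $0<\theta<1/2$. Suppose that $k$ is large in terms of $U$ and
$\theta$, and that $u\leq U$. Then for every integer $b\geq2$ there is a good
prime whose index exceeds $(1-\theta)r$ and is not divisible by $b$.
\end{lemma}

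\begin{proof}
Suppose first that $n\leq k^{3/2}$. We use the following consequence of
Bombieri's theorem in short intervals \cite{pps}: uniformly for
$x^{0.65}\leq y\leq x$ and $q\leq(\log x)^2$, each reduced class modulo $q$
contains asymptotically $y/(\varphi(q)\log x)$ primes of $(x,x+y]$. The $T_i$
with $(1-\theta)r<i\leq r-3$ are the odd integers in an interval to which this
applies. Hence $\gg k/\log k$ of them are prime, and these primes are good. If
all their indices were divisible by $b$, they would lie in a single class modulo
$2b$, which forces $b\ll\log k$. But then they occupy all $\varphi(2b)\geq2$
reduced classes, a contradiction.

Now suppose that $n>k^{3/2}$. Let $q$ be the product of the primes up to $U$, and
let $J$ be the set of $i\equiv1\pmod q$ with $(1-\theta)r<i\leq r-3$. It has
$L\gg k$ elements. By Lemma \ref{smooth},
$$\sum_{i\in J}\log T_i'\geq L\log(n/k)-\pi(2k)\log 2n
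\geq\left(\tfrac13-o(1)\right)L\log2n,$$
so $T_i'>1$ for at least $(1/3-o(1))L$ of the $i\in J$. If $p\mid T_i'$, then
\begin{equation}\label{exp}
v_p(T_i)\leq\log(2n)/\log(2k)\leq u.
\end{equation}
As $i$ has no prime factor up to $U$, such a $p$ is good. Finally, if $b$ has a
prime factor up to $U$, it divides no element of $J$. Otherwise $b\geq5$ is prime
to $q$, and it divides at most $L/5+1$ elements of $J$.
\end{proof}

\begin{lemma}\label{far}
There are absolute constants $c,\gamma_0>0$ and $U_0\geq3$ such that, if $k$ is
large and $U_0\leq u\leq k^{\gamma_0}$, then
$$\sum_{p\ \mathrm{good}}e_p\log p\geq\frac{c\,k\log n}{\log u},$$
and for every integer $b\geq2$ there is a good prime whose index is not divisible
by $b$.
\end{lemma}

\begin{proof}
Let $I$ be the set of integers in $(r/2,r-3]$ with no prime factor $\leq u$. By
the fundamental lemma of the sieve \cite[Theorem 2.5]{hr}, we have
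$|I|\geq2ck/\log u$ with an absolute $c>0$, provided $\gamma_0$ is small enough.
By (\ref{exp}), every prime dividing $T_i'$ with $i\in I$ is good. Lemma
\ref{smooth}, with $J=\{1,\ldots,r\}$, gives
$$\sum_{i\in I}\log T_i'\geq|I|\log n-r\log k-\pi(2k)\log2n
\geq k\log n\left(\frac{2c}{\log u}-\frac1u-\frac3{\log k}\right).$$
Since $1/\log k\leq\gamma_0/\log u$, this is at least $ck\log n/\log u$ when
$U_0$ is large and $\gamma_0$ is small. If $2\leq b\leq u$, then $b$ divides no
element of $I$. If $b>u$, its multiples contribute at most
$(r/u)\log2n\leq k(\log n)/u$ to the sum, which is less than the total when $U_0$
is large.
\end{proof}

\section{A lower bound for the degree of a factor}

In this section $m\geq0$ is arbitrary. It is convenient to put $x=1-2t$ and to
work with
$$F(t)=P_k^{(m,m)}(1-2t)
=\sum_{j=0}^k\binom{n}{k-j}\binom{n}{j}(-t)^j(1-t)^{k-j}\in\Z[t],$$
see \cite[(4.3.2)]{szego}. Let $c_F$ be the content of $F$, and let $f=F/c_F$.
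The roots of $f$ are simple, lie in $(0,1)$, and are permuted by $t\mapsto1-t$.
The polynomial $f$ is orthogonal on $[0,1]$ to all polynomials of lower degree
for the weight $w(t)=t^m(1-t)^m$, and it satisfies
\begin{equation}\label{ode}
t(1-t)f''+(m+1)(1-2t)f'+k(k+2m+1)f=0.
\end{equation}

We attach two positive integers $\kappa$ and $Z$ to $f$. Let
$\omega=k!\,(n+m)!/n!^2$. Since
$$\omega\binom{n}{k-j}\binom nj=\binom kj\binom{n+m}{m+j},$$
the polynomial $\omega F$ is integral. Hence $\omega c_F$ is an integer, and so
is $\kappa=\omega c_F^2$. Next, write $f=(1-2t)^\eps f_1$, where $f_1\in\Z[t]$
has degree $2r$, and put $Z=4^r|f_1(1/2)|$. Now $F$ is the coefficient of $z^k$
in $(1+(1-2t)z-t(1-t)z^2)^n$. Evaluating $F$ at $1/2$ if $k$ is even, and $F'$ at
$1/2$ if $k$ is odd, we get $c_FZ=n!/(r!\,(m+r)!)$ in both cases. Therefore
\begin{equation}\label{swing}
\kappa Z^2=\frac{k!}{\lfloor k/2\rfloor!^2}\cdot
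\frac{(n+m)!}{\lfloor(n+m)/2\rfloor!^2}.
\end{equation}

\subsection{Real estimates}

\begin{lemma}\label{real}
Let $\alpha\neq\beta$ be roots of $f$. Then
\begin{enumerate}
\item[i)] $|f'(\alpha)|\geq2^{-k}Z$,
\item[ii)] $|1-2\alpha|\leq\sqrt{2k/n}$,
\item[iii)] $|\alpha-\beta|\geq1/(2\sqrt{kn})$, provided $n\geq8k$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) We use Sonin's classical device. By (\ref{ode}), the function
$E=t(1-t)f'^2+k(k+2m+1)f^2$ has derivative $-(2m+1)(1-2t)f'^2$, so it is least at
$1/2$. Thus $f'(\alpha)^2\geq E(\alpha)\geq E(1/2)\geq f_1(1/2)^2$.

ii) By the three-term recurrence \cite[(4.7.17)]{szego}, the numbers $1-2\alpha$
are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and
off-diagonal entries $\sqrt{b_j}$, $1\leq j<k$, where
$$b_j=\frac{j(j+2m)}{(2j+2m+1)(2j+2m-1)}\leq\frac{j}{2(j+m)}\leq\frac k{2n}.$$

iii) By \cite[(4.7.11)]{szego},
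$V(\vartheta)=(\sin\vartheta)^{m+1/2}P_n^{(m)}(\cos\vartheta)$ satisfies
$$V''+\left((n+\tfrac12)^2-\frac{m^2-1/4}{\sin^2\vartheta}\right)V=0.$$
As $m\geq1$, the coefficient of $V$ is at most $k(n+m)+n+1/2\leq4kn$. By Sturm's
comparison theorem, the zeros of $V$ in $(0,\pi)$ are at least $\pi/(2\sqrt{kn})$
apart. By ii), they lie in the interval where $\sin\vartheta\geq\sqrt3/2$. Since
$t=(1-\cos\vartheta)/2$, the claim follows.
\end{proof}

We also need a numerical inequality. Let $\chi(s)=1$ if $\lfloor s\rfloor$ is
odd, and $\chi(s)=0$ otherwise.

\begin{lemma}\label{fifth}
For every $\rho\geq1$, we have $\Phi(\rho):=\int_{1/3}^1\chi(\rho/s)\,ds\geq1/5$.
\end{lemma}

\begin{proof}
We have $\Phi(\rho)=\rho\int_\rho^{3\rho}\chi(s)s^{-2}\,ds$. The integral of
$\chi-1/2$ over any interval is at least $-1/2$. So the second mean value theorem
gives $\Phi(\rho)\geq1/3-1/(2\rho)$, which suffices for $\rho\geq4$. For smaller
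$\rho$ we integrate only over the intervals listed below.
$$
\begin{array}{c|l|l}
\text{range of }\rho&\text{intervals}&\text{lower bound for }\Phi(\rho)\\ \hline
{[1,4/3]}&(\rho,2)&1-\rho/2\geq1/3\\
{[4/3,5/3]}&(\rho,2),\ (3,4)&1-5\rho/12\geq11/36\\
{[5/3,2]}&(\rho,2),\ (3,4),\ (5,3\rho)&2/3-13\rho/60\geq7/30\\
{[2,3]}&(3,4),\ (5,6)&7\rho/60\geq7/30\\
{[3,4]}&(\rho,4),\ (5,6),\ (7,8)&1-\rho/4+\rho/30+\rho/56\geq43/210
\end{array}
$$
Each bound exceeds $1/5$.
\end{proof}

\subsection{$p$-adic estimates}

Write $v^-(\alpha)=\min(0,v(\alpha))$, and put
$$\delta_p(\alpha,\beta)=v(\alpha-\beta)-v^-(\alpha)-v^-(\beta),\qquad
\delta_p(\alpha,\infty)=-v^-(\alpha).$$
Thus $p^{-\delta_p}$ is the chordal distance on the projective line. It is an
ultrametric, and $\delta_p\geq0$. By Gauss's lemma, the leading coefficient of a
primitive polynomial has valuation $-\sum v^-(\alpha)$, the sum being over its
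roots. For a root $\alpha$ of $f$, we set
$$D_p(\alpha)=\sum_{f(\beta)=0,\ \beta\neq\alpha}\delta_p(\alpha,\beta),\qquad
\nu_p(\alpha)=\max\bigl(\delta_p(\alpha,0),\delta_p(\alpha,1),
\delta_p(\alpha,\infty)\bigr).$$
Finally, let $L_p=\lfloor\log(2n)/\log p\rfloor$. The next lemma and its proof
extend those of \cite[\S3]{deng}, where $m=0$ and $\kappa=1$. The saving
$v_p(\kappa)$ will be essential.

\begin{lemma}\label{deriv}
For every prime $p$ and every root $\alpha$ of $f$, we have
$D_p(\alpha)\leq L_p-v_p(\kappa)$. In particular, $v_p(\kappa)\leq L_p$.
\end{lemma}

\begin{proof}
By Gauss's lemma, $D_p(\alpha)=v(f'(\alpha))-(k-2)v^-(\alpha)$. Let $\Lambda$ be
the linear functional on $\overline{\Q}[t]$ with $\Lambda(t^j)=1/(j+1)$, and let
$f_\alpha=f/(t-\alpha)$. The Christoffel number at $\alpha$ is
$\Lambda(wf_\alpha)/f'(\alpha)$. By \cite[(15.3.1)]{szego}, it equals
$1/(\omega\,\alpha(1-\alpha)F'(\alpha)^2)$. Hence
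\begin{equation}\label{chr}
\alpha(1-\alpha)\,f'(\alpha)\,\Lambda(wf_\alpha)=1/\kappa .
\end{equation}
On polynomials of degree less than $2n$ with $p$-integral coefficients, $\Lambda$
takes values of valuation at least $-L_p$. If $v(\alpha)\geq0$, then $wf_\alpha$
is such a polynomial, and (\ref{chr}) gives $v(f'(\alpha))\leq L_p-v(\kappa)$.

If $v(\alpha)<0$, then $f_\alpha$ is still $p$-integral, by Gauss's lemma. Since
$f$ is orthogonal to $(t^k-\alpha^k)/(t-\alpha)$, we have
$\Lambda(wf_\alpha)=\alpha^{-k}\Lambda(t^kwf_\alpha)$. The polynomial
$t^kwf_\alpha$ has degree $2n-1$, so $v(\Lambda(wf_\alpha))\geq-kv(\alpha)-L_p$.
Now (\ref{chr}) gives $v(f'(\alpha))\leq(k-2)v(\alpha)+L_p-v(\kappa)$, as
required.
\end{proof}

\begin{lemma}\label{disc}
Let $\alpha$ be a root of $f$.
\begin{enumerate}
\item[i)] If $p>k$, then $\delta_p(\alpha,\beta)\leq\nu_p(\alpha)$ for every root
$\beta\neq\alpha$.
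\item[ii)] If $p>k/2$, and $\alpha$, $1-\alpha$, $1-2\alpha$ are $p$-adic units,
then $D_p(\alpha)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varpi$ be one of $\alpha$, $1-\alpha$ having the larger valuation. A root
$\beta$ satisfies $\delta_p(\alpha,\beta)>\nu_p(\alpha)$ if and only if
$v(\beta-\alpha)>v(\varpi)$. Let $\mu$ be the number of such roots, including
$\alpha$. Put $A=\varpi/\alpha$ and $B=\varpi/(1-\alpha)$; both are $p$-integral.
By (\ref{ode}), the polynomial $Y(s)=f(\alpha+\varpi s)$ satisfies
$$(1+As)(1-Bs)Y''+(m+1)(A-B-2ABs)Y'+k(k+2m+1)AB\,Y=0.$$
Scale $Y$ to be primitive. Its reduction vanishes to order exactly $\mu$ at
$s=0$, so the equation shows that $p\mid\mu(\mu-1)$. Hence $\mu=1$ or
$\mu\geq p$. This proves i).

In ii) we have $\nu_p(\alpha)=0$. If $D_p(\alpha)>0$, then at least $p$ roots are
congruent to $\alpha$, and by symmetry at least $p$ are congruent to $1-\alpha$.
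These two classes are distinct and $2p>k$, a contradiction.
\end{proof}

\subsection{The resultant}

\begin{theorem}\label{small}
If $k$ is large and $m\geq0$ is arbitrary, then every irreducible factor of
$P_n^{(m)}(x)/x^\eps$ over $\Q$ has degree greater than $k/(7000u)$.
\end{theorem}

\begin{proof}
Suppose not. Then $f=gh$ with $g,h\in\Z[t]$ primitive, where $g(1/2)\neq0$ and
$g$ has degree $d$ with $1\leq d\leq k/(7000u)$. We may assume that the leading
coefficient $a$ of $g$ is positive. Put $H=(\log a)/d$. Below, $\alpha$ runs over
the roots of $g$. The numbers
$$A_0=a\prod\alpha,\qquad A_1=a\prod(1-\alpha),\qquad A_2=a\prod|1-2\alpha|$$
are positive integers not exceeding $a$. On $[0,1]$ we have
$t^2(1-t)^2|1-2t|\leq5^{-5/2}$, an auxiliary inequality of the kind used in
\cite{hs}. From $A_0^2A_1^2A_2\geq1$, and from $A_2\geq1$ and Lemma \ref{real},
we obtain respectively
\begin{equation}\label{H}
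H\geq\tfrac12\log5,\qquad H\geq\tfrac12\log\frac{n}{2k}.
\end{equation}

Let $R=|\Res(g,h)|$, a positive integer. We have
$h(\alpha)=f'(\alpha)/g'(\alpha)$ and $|g'(\alpha)|\leq a$. Hence
$R\geq a^{k-2d}\prod|f'(\alpha)|$, and Lemma \ref{real} gives
\begin{equation}\label{lower}
\frac{\log R}d\geq(k-2d)H-k\log2+\log Z.
\end{equation}
On the other hand, by Gauss's lemma and Lemma \ref{deriv},
$$v_p(R)=\sum_\alpha\sum_{h(\beta)=0}\delta_p(\alpha,\beta)
\leq\sum_\alpha D_p(\alpha)\leq d\,(L_p-v_p(\kappa)).$$
If $p>k/2$ does not divide $aA_0A_1A_2$, then $v_p(R)=0$ by Lemma \ref{disc}.
There are at most $4dH/\log(k/2)$ other primes exceeding $k/2$. Together they
contribute at most $4dH\log(2n)/\log(k/2)\leq5udH$ to $(\log R)/d$. As
$2d+5ud\leq k/1000$, comparison with (\ref{lower}) yields
\begin{equation}\label{main}
0.999\,kH-k\log2\leq W:=\sum_{p\leq k/2}(L_p-v_p(\kappa))\log p-\log Z.
\end{equation}

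We first estimate $W$ crudely. By (\ref{H}), $\log2n\leq2H+\log4k$, so
$$W\leq\pi(k/2)\log2n\leq\frac{k}{\log k}(2H+\log4k).$$
With (\ref{main}), this gives $H\leq2$ for large $k$. Hence
$n\leq2e^4k<110k$ by (\ref{H}), and $\rho=(n+m)/k$ lies in $[1,220]$.

We can now be more precise. The primes $p\leq\sqrt{2n}$ contribute at most
$\sqrt{2n}\log2n=o(k)$ to $W$, and the primes $p>k$ contribute at most $0$. For
$\sqrt{2n}<p\leq k$ we have $L_p=1$, and (\ref{swing}) gives
$$v_p(\kappa)+2v_p(Z)=\chi(k/p)+\chi(\rho k/p).$$
Since $v_p(\kappa)\leq1$ by Lemma \ref{deriv}, it follows that
$$v_p(Z)=\chi(k/p)\chi(\rho k/p),\qquad
1-v_p(\kappa)-v_p(Z)=\bigl(1-\chi(k/p)\bigr)\bigl(1-\chi(\rho k/p)\bigr).$$
Note that $\chi(k/p)$ is $1$ for $k/2<p\leq k$ and $0$ for $k/3<p\leq k/2$.
Therefore
$$W\leq\sum_{p\leq k/2}\bigl(1-\chi(k/p)\bigr)\log p
-\sum_{k/3<p\leq k}\chi(\rho k/p)\log p+o(k).$$
By the prime number theorem, the first sum is
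$k(\frac12-\frac13+\frac14-\frac15+\cdots)+o(k)=k(1-\log2)+o(k)$. The second
extends over the primes in a bounded number of intervals, so it is
$k\Phi(\rho)+o(k)$, uniformly in $\rho$. By Lemma \ref{fifth} and (\ref{main}),
$$0.999\,H\leq\tfrac45+o(1).$$
But $0.999\,H\geq0.999\cdot\frac12\log5>0.803$ by (\ref{H}). This is a
contradiction for large $k$.
\end{proof}

\section{Proof of Theorem \ref{mt}}

When $u$ is bounded, a single good prime and Theorem \ref{small} will show that
$Q$ is irreducible. When $u$ is large, we use all the good primes at once. The
argument is a discrete form of the positivity of local energies, familiar from
the equidistribution of points of small height \cite{frl}.

\begin{lemma}\label{energy}
There are absolute constants $U\geq U_0$ and $0<\gamma\leq\gamma_0$ such that $Q$
is irreducible whenever $k$ is large and $U\leq u\leq k^\gamma$.
\end{lemma}

\begin{proof}
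We take $\gamma\leq1/4$. Suppose $Q=Q_1Q_2$ over $\Q$, with
$1\leq\deg Q_1\leq r/2$. For $j=1,2$, let $\mathcal S_j$ be the set of roots
$\alpha$ of $f$ with $Q_j((1-2\alpha)^2)=0$, and let $d_j=|\mathcal S_j|$. Then
$r\leq d_2\leq2r$, and $d_2\geq d_1>k/(7000u)$ by Theorem \ref{small}. Define
$\phi=1/d_1$ on $\mathcal S_1$ and $\phi=-1/d_2$ on $\mathcal S_2$, so that
$\sum\phi(\alpha)=0$. Summing over ordered pairs in
$\mathcal S_1\cup\mathcal S_2$, put
$$X=\sum_{\alpha\neq\beta}\phi(\alpha)\phi(\beta)\log|\alpha-\beta|,\qquad
X_p=\sum_{\alpha\neq\beta}\phi(\alpha)\phi(\beta)\,\delta_p(\alpha,\beta).$$
For each $j,l\in\{1,2\}$, the product of the non-zero differences $\alpha-\beta$
over $\mathcal S_j\times\mathcal S_l$ is rational. Moreover,
$$\sum_{\alpha\neq\beta}\phi(\alpha)\phi(\beta)\,v_p(\alpha-\beta)
=X_p-2\sum_\alpha\phi(\alpha)^2v^-(\alpha)\geq X_p.$$
So the product formula gives
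\begin{equation}\label{pf}
X\geq\sum_pX_p\log p.
\end{equation}

By Lemma \ref{real}, all the distances $|\alpha-\beta|$ lie between
$1/(2\sqrt{kn})$ and $\sqrt{2k/n}$. Hence, for large $k$,
\begin{equation}\label{arch}
X\leq\Bigl(2-\frac1{d_1}-\frac1{d_2}\Bigr)\log\sqrt{2k/n}+2\log\bigl(2\sqrt{kn}\bigr)
\leq2\log3k+\frac{\log n}{d_1}\leq3\log k.
\end{equation}

For $p\leq k$, we discard the non-negative terms of $X_p$ and apply Lemma
\ref{deriv}. This gives
$X_p\geq-\frac2{d_1d_2}\sum_{\alpha\in\mathcal S_1}D_p(\alpha)\geq-2L_p/r$, so
\begin{equation}\label{low}
\sum_{p\leq k}X_p\log p\geq-\frac{2\pi(k)\log2n}{r}\geq-5u.
\end{equation}

For $p>k$, put $Y_p=X_p+\sum_\alpha\phi(\alpha)^2\nu_p(\alpha)$. Given $\tau>0$,
the relation $\delta_p(\alpha,\beta)>\tau$ partitions the set of $\alpha$ with
$\nu_p(\alpha)>\tau$ into classes $\mathcal C$. By Lemma \ref{disc}, every pair
$\alpha\neq\beta$ with $\delta_p(\alpha,\beta)>\tau$ lies in this set. Therefore
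$$Y_p=\int_0^\infty\sum_{\mathcal C}
\Bigl(\sum_{\alpha\in\mathcal C}\phi(\alpha)\Bigr)^2d\tau\geq0.$$
Suppose $p$ is good of index $i$. By Theorem \ref{crit}, the $i$ non-integral
roots of $Q$ are conjugate. As $i>r/2$, they are roots of $Q_2$. They give $2i$
elements of $\mathcal S_2$ of valuation $-e_p/(2i)$, and all the other roots of
$f$ are $p$-integral. For $\tau<e_p/(2i)$, these $2i$ elements form one class.
Hence
$$Y_p\geq\frac{e_p}{2i}\Bigl(\frac{2i}{d_2}\Bigr)^2\geq\frac{e_p}{2k}.$$
To pass from $Y_p$ back to $X_p$, note that
$\sum_\alpha\nu_p(\alpha)\leq v_p(a_ff(0)f(1))$, where $a_f$ is the leading
coefficient of $f$. These three integers are at most
$\binom{2n}{k}\leq(2n)^k$ in absolute value, so
$$\sum_p\sum_\alpha\phi(\alpha)^2\nu_p(\alpha)\log p\leq\frac{3k\log2n}{d_1^2}
\ll\frac{u^3\log k}{k}=o(1).$$
Lemma \ref{far} now gives
\begin{equation}\label{high}
\sum_{p>k}X_p\log p\geq\frac{c\log n}{2\log u}-1.
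\end{equation}

We combine (\ref{pf})--(\ref{high}) and divide by $\log n=u\log k$, obtaining
$$\frac{c}{2\log u}\leq\frac4u+\frac5{\log k}\leq\frac4u+\frac{5\gamma}{\log u}.$$
This is false if $\gamma\leq c/20$ and $U$ is large enough.
\end{proof}

To pass from $Q(y)$ to $Q(x^2)$, we adapt the argument by which Erd\H os
\cite{erdos} treated perfect powers among binomial coefficients.

\begin{lemma}\label{square}
If $k$ is large, the product of the roots of $Q$ is not a square in $\Q$.
\end{lemma}

\begin{proof}
By (\ref{Q}), this product is $\Omega/(T_1\cdots T_r)$, where $\Omega$ is the
product of the odd positive integers up to $k$. If $2n\leq k^2$, Lemma \ref{near}
provides a good prime $p$. As $p^2>2n$, the product has valuation $-1$ at $p$.

Now let $2n>k^2$, and suppose the product is a square. Write $T_i=s_iz_i^2$ with
$s_i$ squarefree and $z_i>0$. The $s_i$ are distinct, because $s_i=s_j$ with
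$i\neq j$ would give $|T_i-T_j|\geq s_i(z_i+z_j)>2\sqrt n>k$. For an odd prime
$p$, the number of $i$ with $p\mid s_i$ is at most
$\lfloor r/p\rfloor+1\leq v_p(\Omega)+1$. By assumption this number has the same
parity as $v_p(\Omega)$, so it is at most $v_p(\Omega)$. Hence
$$s_1s_2\cdots s_r\leq\Omega\leq2^r(r+1)!.$$
However, at most $4x/9+1$ odd positive integers up to $x$ are not divisible by
$9$. So the $j$th smallest of the $s_i$ is at least $9(j-1)/4$, and
$s_1\cdots s_r\geq(9/4)^{r-1}(r-1)!$. The two bounds are incompatible for large
$r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Let $U$ and $\gamma$ be as in Lemma \ref{energy}, and put $\theta=1/(7000U)$.
Choose $C\geq1/\gamma$ so that $k\geq(\log3)^C$ is large enough for all the
preceding results, Lemma \ref{near} being applied with these $U$ and $\theta$.
The hypothesis $k\geq(\log n)^C$ then ensures that $k$ is large and that
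$u\leq\log n\leq k^\gamma$.

We first show that $Q$ is irreducible. If $u\geq U$, this is Lemma \ref{energy}.
If $u\leq U$, then by Lemma \ref{near} and Theorem \ref{crit}, $Q$ has an
irreducible factor of degree greater than $(1-\theta)r$. Any further factor would
give a factor of $Q(x^2)$ of degree less than $2\theta r\leq k/(7000u)$, contrary
to Theorem \ref{small}.

If $Q(x^2)$ were reducible, a root $y$ of $Q$ would be a square in $\Q(y)$. Its
norm would then be a rational square, contrary to Lemma \ref{square}. Hence
$P_n^{(m)}(x)/x^\eps$ is irreducible.

Finally, by Lemma \ref{near} if $u\leq U$ and by Lemma \ref{far} if $u\geq U$,
for every $b\geq2$ there is a good prime whose index is not divisible by $b$. By
Theorem \ref{crit}, the Galois group of $Q$ contains $A_r$.
\end{proof}

\noindent{\bf Remark.} Theorem \ref{small} and Lemma \ref{square} place no
restriction on $m$. Thus, as soon as $k=n-m$ exceeds an absolute constant,
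$P_n^{(m)}(x)/x^\eps$ has fewer than $7000\log n/\log k$ irreducible factors, and
it is irreducible if $Q_{n,m}$ is.

\end{document}
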